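# A Second Law without Mixing for Weakly Driven Hamiltonian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** General proofs that the coarse-grained Gibbs entropy increases assume that the dynamics forgets microscopic detail, a property called local mixing or autonomy. Here I remove this assumption for weakly driven systems. Any confined mechanical system, whether integrable, chaotic or mixed, is subjected to one fixed, typical sequence of kicks of size λ. Its evolution remains reversible and its fine-grained entropy remains constant. I prove that local mixing holds on the time scale λ⁻², and that the coarse-grained entropy is nondecreasing outside a negligible set of times, in the limit of weak kicks followed by fine resolution. The cells need only resolve the conserved and the strictly periodic quantities, which can always be arranged. For ergodic bodies whose frequencies vary with energy, the energies suffice. The entropy then converges uniformly in time to an increasing function, and the energies become a Markov process.

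---

The Gibbs entropy of a phase space density,

$$S[\rho]=-\int_\Omega \rho\log\rho\,d\omega ,$$

is conserved by Hamiltonian motion. Gibbs [1] therefore proposed to average ρ over cells before computing it. If the system starts uniformly distributed in one cell, that is, in a *Boltzmann state*, this coarse-grained entropy never falls below its initial value. The second law asks for more, namely a comparison between two arbitrary times. Liouville's theorem does not provide it, because structure that has moved below the cell size may come back.

The general theorems exclude this return by hypothesis. Goldstein and Lebowitz [2] and De Roeck, Maes and Netočný [3] assume that the macroscopic variables evolve autonomously. Xing [4] derived monotonicity from *local mixing*, the long-time identity

$$\mathscr C\,W(0,\tau+\sigma)\,\mathscr C\simeq \mathscr C\,W(\tau,\tau+\sigma)\,\mathscr C\,W(0,\tau)\,\mathscr C , \tag{1}$$

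where $W$ is the evolution and $\mathscr C$ the coarse-graining. He emphasized driven systems, for which ordinary mixing is not defined, but did not verify (1) for any of them. The recent second law of Ding and Cates [5] for driven systems also assumes autonomy. Irreversible behavior has been proved in special models, such as collisionless gases [6], dilute hard spheres [7] and weakly coupled geodesic flows [8].

Another old idea attributes irreversibility to weak external disturbances [9]. If the density is averaged over the disturbances, an H-theorem is immediate. It says nothing, however, about the entropy under one given disturbance, for which Liouville's theorem still holds. Results for a common realization of the noise exist for particles in a one-dimensional wave field [10] and for noise concentrated at small scales [11]. The closest work is that of Barret and Raimond [12], who prove an averaging principle for stochastic flows with a fast drift. They use sectorial Dirichlet forms and assume that products of ergodic components remain ergodic. From this literature we borrow the device of following two trajectories under the same noise.

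In summary, a monotonic law has required either a hypothesis on the dynamics or a special model. We show that under typical weak driving neither is needed. The main result is Theorem 2.

## I. CELLS, KICKS AND REPLICAS

**Hamiltonian and driving.** Let

$$H=\tfrac12|p|^2+\Phi(q),\qquad \Phi\ge0,\qquad \int_\Omega e^{-\beta H}d\omega<\infty\quad\text{for all }\beta>0 .$$

Hard walls and hard cores are allowed. We require only that the flow $\phi_t$ be defined almost everywhere and conserve energy and volume. Then $U(t)g=g\circ\phi_t$ is a strongly continuous orthogonal group on the real space $L^2(\Omega)$, whose inner product is written $(\cdot,\cdot)$.

There are finitely many types of kick, labeled by $a$. Each is a volume-preserving group of one of the forms

$$\kappa_a(s):(q,p)\mapsto (q,\;p+s f_a(q))\qquad\text{or}\qquad (q,p)\mapsto (q,\;e^{s\Gamma_a(q)}p).$$

The first is an impulse from a bounded force field $f_a$, which need not be conservative. The second is a gyroscopic kick with a bounded antisymmetric matrix $\Gamma_a$, which does no work. One type of kick is enough, and no nondegeneracy is assumed.

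A *protocol* lists the times and signs of the kicks, each of which applies $\kappa_a(\pm\lambda)$. To define "typical", we draw the times of each type from independent unit-rate Poisson processes and the signs from fair coin tosses. The symbols Pr and $\mathbb E$ refer to this draw. *The entropy is always computed for a fixed protocol.*

We use the slow time $\tau=\lambda^2t$, and write $W(\tau,\tau')$ for the evolution operator on densities. For every protocol it comes from an invertible volume-preserving map, so $S[Wu]=S[u]$.

Let $e(u)=\int Hu\,d\omega$ be the mean energy. Averaged over its sign, a force kick adds $\lambda^2|f_a|^2/2$ to $H$. So if the density $u$ depends only on kicks up to time τ,

$$\mathbb E\,e(u)\le \mathbb E\,e\big(W(\tau,\tau+\sigma)u\big)\le \mathbb E\,e(u)+w\sigma,\qquad w=\tfrac12\sum_a\sup|f_a|^2 . \tag{2}$$

The same holds conditionally on those kicks.

**Cells and entropy.** Let $\mathcal P_1,\mathcal P_2,\dots$ be partitions of Ω into cells of positive volume, each obtained from the previous one by splitting every cell into finitely many. We require that $H$ vary by at most 1 in each cell, and that each set $\{H\le R\}$ meet finitely many cells.

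The coarse-graining operator

$$\mathscr C_k u=\sum_{B\in\mathcal P_k}|B|^{-1}(\chi_B,u)\,\chi_B$$

is an orthogonal projection. It does not decrease entropy, and it changes the mean energy by at most 1.

The initial state ρ is any probability density with $\rho\le M$ (we take $M\ge1$) and $e(\rho)<\infty$. Every Boltzmann state qualifies. We study

$$\rho^\lambda(\tau)=W(0,\tau)\rho,\qquad S_k^\lambda(\tau)=S[\mathscr C_k\rho^\lambda(\tau)] .$$

**Choice of macroscopic quantities.** An *eigenfunction* is a square-integrable $g$ with $U(t)g=e^{i\nu t}g$. It is a conserved quantity if $\nu=0$ and a strictly periodic one otherwise. Let $\mathcal M$ be the closed span of the real and imaginary parts of all eigenfunctions. We call the partitions *resolving* if

$$\mathscr C_kg\to g\qquad\text{for all } g\in\mathcal M .$$

This is a condition on the observer, and it can be met for every $H$. Indeed, if the cells generate the Borel sets, as Gibbs' shrinking cells do, then $\mathscr C_kg\to g$ for all $g$ by martingale convergence. Often much coarser cells suffice.

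**Two replicas.** The square of a cell probability is the joint probability for two independent initial points driven by the same protocol. For $n=1,2$ we therefore define, on $L^2(\Omega^n)$,

$$T_n^\lambda(\sigma)=\mathbb E\big[(W(0,\sigma)^*)^{\otimes n}\big],\qquad R_n^\lambda(\alpha)=\int_0^\infty e^{-\alpha\sigma}\,T_n^\lambda(\sigma)\,d\sigma .$$

Appendix A proves the following two facts.

**Lemma 1.** *For every $\alpha>0$ and $h\in L^2(\Omega^n)$, the vector $R_n^\lambda(\alpha)h$ converges in norm as $\lambda\to0$. Its limit $R_n(\alpha)h$ is invariant under $U(t)^{\otimes n}$.*

**Lemma 2.** *Every function invariant under $U(t)\otimes U(t)$ lies in $\mathcal M\otimes\mathcal M$.*

## II. EVOLUTION OF THE COARSE-GRAINED ENTROPY

**Local mixing.** Let $u$, with $\|u\|\le1$, depend only on the kicks up to time τ. Its unresolved part at level $l$ is $Q_lu$, where $Q_l=1-\mathscr C_l$. The later kicks are independent of $u$, so for any $g\in L^2$,

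$$
\begin{aligned}
\mathbb E\int_0^\infty e^{-\sigma}\big(g,\,W(\tau,\tau+\sigma)Q_lu\big)^2d\sigma
&=\mathbb E\,\big(R_2^\lambda(1)(g\otimes g),\;Q_lu\otimes Q_lu\big)\\
&\le\big\|(Q_l\otimes Q_l)\,R_2^\lambda(1)(g\otimes g)\big\| .
\end{aligned}
$$

The bound involves neither τ nor $u$. By Lemma 1 it tends to $\|(Q_l\otimes Q_l)F\|$ as $\lambda\to0$, where $F=R_2(1)(g\otimes g)$. Convergence in norm is essential at this step. By Lemma 2, $F\in\mathcal M\otimes\mathcal M$. If the partitions are resolving, $Q_l\otimes Q_l$ tends strongly to zero on this space. We have proved:

**Theorem 1 (Local Mixing).** *For every Hamiltonian of Sec. I, every resolving sequence of partitions and every $g\in L^2$,*

$$\lim_{l\to\infty}\ \limsup_{\lambda\to0}\ \sup_{\tau,u}\ \mathbb E\int_0^\infty e^{-\sigma}\big(g,\,W(\tau,\tau+\sigma)(1-\mathscr C_l)u\big)^2d\sigma=0 ,$$

*where $u$ ranges over functions with $\|u\|\le 1$ that depend only on the kicks up to time τ.*

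Take $g=\chi_B$ and $u$ proportional to $W(0,\tau)\chi_A$, for cells $A$ and $B$. The theorem then gives Eq. (1) in mean square, with the middle coarse-graining taken sufficiently fine.

**The second law.** We need a continuity estimate for the entropy, proved in Appendix B. Write $\|\cdot\|_\Lambda$ for the $L^2$ norm on a set Λ.

**Lemma 3.** *For each $\epsilon>0$ there are a finite union Λ of cells of $\mathcal P_1$ and a constant $c$ such that all probability densities $u,v\le M$ of finite mean energy satisfy*

$$|S[u]-S[v]|\le \epsilon\,\big(1+e(u)+e(v)\big)+c\,\|u-v\|_\Lambda .$$

Write $u=\rho^\lambda(\tau)$ and $W=W(\tau,\tau+\sigma)$, and take $l\ge k$. Since $S[\mathscr C_kW\mathscr C_lu]\ge S[W\mathscr C_lu]=S[\mathscr C_lu]$, we have

$$S_k^\lambda(\tau)-S_k^\lambda(\tau+\sigma)\le\big(S[\mathscr C_ku]-S[\mathscr C_lu]\big)+\big(S[\mathscr C_kW\mathscr C_lu]-S[\mathscr C_kWu]\big). \tag{3}$$

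The first bracket is the entropy hidden between the two resolutions. The second is the effect of structure finer than level $l$.

Let $\langle\cdot\rangle$ denote the average over the protocol and over $\tau,\sigma>0$ with weight $e^{-\tau-\sigma}$. The four densities in (3) are bounded by $M$. By (2), their averaged mean energies are at most $e(\rho)+2+2w$. Lemma 3 and the Cauchy–Schwarz inequality give

$$\big\langle[S_k^\lambda(\tau)-S_k^\lambda(\tau+\sigma)]^+\big\rangle\le C\epsilon+c\,\big\langle\|(\mathscr C_l-\mathscr C_k)u\|_\Lambda^2\big\rangle^{1/2}+c\,\big\langle\|\mathscr C_kW(1-\mathscr C_l)u\|_\Lambda^2\big\rangle^{1/2}, \tag{4}$$

where $x^+=\max(x,0)$ and $C$ depends only on $e(\rho)$ and $w$.

The last squared norm is the finite sum of $|B|^{-1}(\chi_B,W(1-\mathscr C_l)u)^2$ over the cells $B\in\mathcal P_k$ in Λ. Since $\|u\|^2\le M$, Theorem 1 shows that its average vanishes as $\lambda\to0$ and then $l\to\infty$.

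For the middle term, Lemma 1 shows that

$$\big\langle\|\mathscr C_lu\|_\Lambda^2\big\rangle=\sum_{B\in\mathcal P_l,\;B\subset\Lambda}|B|^{-1}\big(R_2^\lambda(1)(\chi_B\otimes\chi_B),\;\rho\otimes\rho\big)$$

has a limit $a_l$ as $\lambda\to0$. The partitions are nested, so

$$\|(\mathscr C_l-\mathscr C_k)u\|_\Lambda^2=\|\mathscr C_lu\|_\Lambda^2-\|\mathscr C_ku\|_\Lambda^2 .$$

Hence $a_l$ is nondecreasing. It is bounded by $M$, so it converges to some $a_\infty$.

Letting $\lambda\to0$ and then $l\to\infty$ in (4), we find that the upper limit of the left side is at most $C\epsilon+c\,(a_\infty-a_k)^{1/2}$. Now let $k\to\infty$ and then $\epsilon\to0$. The weight $e^{-\tau-\sigma}$ is at least $e^{-T}$ when $\tau+\sigma\le T$, so we obtain our main result.

**Theorem 2 (Second Law without Mixing).** *For every Hamiltonian and every choice of kicks of Sec. I, every resolving sequence of partitions, every bounded initial density of finite mean energy, and every $T<\infty$,*

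$$\lim_{k\to\infty}\ \limsup_{\lambda\to0}\ \mathbb E\iint_{0<\tau<\tau'<T}\big[S_k^\lambda(\tau)-S_k^\lambda(\tau')\big]^+\,d\tau\,d\tau'=0 .$$

The positive part is taken before any averaging. Decreases therefore cannot cancel against increases at other times or for other protocols.

In more familiar terms, fix $\eta>0$, take $k$ large and then λ small. With probability at least $1-\eta$ there is a set $G\subset[0,T]$ of measure at least $T-\eta$ such that

$$S_k^\lambda(\tau')\ge S_k^\lambda(\tau)-\eta\qquad\text{for all }\tau,\tau'\in G\text{ with }\tau'\ge\tau+\eta .$$

To see this, say that two times *conflict* if the entropy drops by more than $\eta/2$ between them. By Theorem 2 and Markov's inequality, the conflicting pairs have area at most $\eta^2/8$ with probability at least $1-\eta$. Let $G$ consist of the times that conflict with a set of measure at most $\eta/4$. Its complement has measure at most η. Between two points of $G$ at distance at least η lies a time that conflicts with neither, which proves the claim.

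**Energies as macroscopic quantities.** Now let $H=H_1+\dots+H_r$ describe $r$ bodies that interact only through the kicks. Each gyroscopic kick is taken to couple two different bodies, so that $\Gamma_a$ has nonzero blocks only between those two. The cells are nested dyadic boxes in the energies $E=(H_1,\dots,H_r)$. Let $\mathcal H$ be the space of square-integrable functions of $E$, and Π the projection onto it, which is the microcanonical average.

These cells are resolving exactly when $\mathcal M=\mathcal H$. Eigenfunctions of a product flow are spanned by products of eigenfunctions. It therefore suffices that each body be ergodic on almost every energy shell, with no nonzero eigenfrequency common to a positive measure of shells. Examples are:

- bodies that are weakly mixing on almost every shell;
- ergodic billiards and hard-sphere systems, whose eigenfrequencies scale as $\sqrt{E}$;
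- the oscillator $p^2/2+q^4$, which is not chaotic at all.

Let $X_a$ be the generator of $g\mapsto g\circ\kappa_a(s)$. Let $\mathcal A$ be the nonnegative self-adjoint operator on $\mathcal H$ with quadratic form $\frac12\sum_a\|X_ag\|^2$. For force kicks and $g\in C_c^2$,

$$-\mathcal Ag=\tfrac12\sum_i\big(D_i\,\partial_i^2g+v_i\,\partial_ig\big),\qquad D_i=\Pi\sum_a(f_{a,i}\cdot p_i)^2,\qquad v_i=\Pi\sum_a|f_{a,i}|^2 , \tag{5}$$

where the index $i$ selects the components belonging to body $i$. This is an energy diffusion of the kind familiar for driven chaotic systems [13]. With gyroscopic kicks alone, the total energy is conserved and $\mathcal A$ describes its exchange between the bodies.

Appendix C shows that time-reversal symmetry makes the two replicas independent in the limit. Consequently, for $g\in\mathcal H$,

$$\lim_{\lambda\to0}\ \sup_{\sigma\le T}\ \sup_{\|u\|\le1}\ \mathbb E\big[(g,W(0,\sigma)u)-(e^{-\sigma\mathcal A}g,u)\big]^2=0 . \tag{6}$$

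From this it derives a second law with no exceptional times.

**Theorem 3 (Second Law at All Times).** *Suppose the energy cells are resolving, and let $\bar\rho(\tau)=e^{-\tau\mathcal A}\Pi\rho$. For all $T,\delta>0$,*

$$\lim_{k\to\infty}\ \limsup_{\lambda\to0}\ \Pr\Big(\sup_{\tau\le T}\big|S_k^\lambda(\tau)-S[\bar\rho(\tau)]\big|>\delta\Big)=0 .$$

*The function $S[\bar\rho(\tau)]$ is strictly increasing unless $\bar\rho$ is stationary. It tends to infinity if $\sum_a|f_a(q)|>0$ almost everywhere.*

**The Markov property.** Reference [4] infers a Markov chain from the Chapman–Kolmogorov equation. That equation is not sufficient in general [14], but here we can treat all multi-time probabilities.

Fix the protocol and draw the initial point from ρ. Let $\chi_1,\dots,\chi_j$ be the characteristic functions of bounded sets of energies, and let $\tau_1<\dots<\tau_j$. The probability of visiting these sets at these times is

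$$\big(\chi_j,\;W(\tau_{j-1},\tau_j)\,\chi_{j-1}\cdots\chi_1\,W(0,\tau_1)\rho\big). \tag{7}$$

The function on which the last evolution $W(\tau_{j-1},\tau_j)$ acts has norm at most $\|\rho\|$ and depends only on earlier kicks. By (6), we may replace that evolution by $e^{-(\tau_j-\tau_{j-1})\mathcal A}$ acting on $\chi_j$, with an error that vanishes in mean square. The new test function $\chi_{j-1}e^{-(\tau_j-\tau_{j-1})\mathcal A}\chi_j$ again lies in $\mathcal H$, so the step can be repeated.

**Theorem 4 (Markov Property for a Fixed Protocol).** *If the energy cells are resolving, then as $\lambda\to0$ the probability (7) converges in mean square to*

$$\big(\chi_j,\;e^{-(\tau_j-\tau_{j-1})\mathcal A}\chi_{j-1}\cdots\chi_1\,e^{-\tau_1\mathcal A}\Pi\rho\big).$$

*These are the joint distributions of a Markov process on the energies.*

Since $\mathcal A$ is symmetric, the limiting transition probabilities between cells obey $|A|\,P(B|A)=|B|\,P(A|B)$. The stochastic H-theorem of [4] thus holds in the limit without reversing the protocol.

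**Arrow of time.** For a given protocol, the state $W(0,T)^{-1}\chi_A/|A|$ collapses into the cell $A$ at time $T$. To prepare it, one must know the future kicks. Theorem 1 is uniform over all states chosen without that knowledge, however intricate they are. Reference [4] traces the arrow of time to the Boltzmann form of the initial state. In the present setting, what matters is that the state be independent of the forces that act on it later.

Appendix D shows that the two qualifications in Theorem 2 cannot be dropped. Special protocols produce echoes, and typical protocols can lower the entropy if a periodic quantity is left unresolved.

## III. CONCLUDING REMARKS

I have shown that, under typical weak kicks, local mixing and the monotonic growth of entropy are theorems for every confined mechanical system. Theorems 1 and 2 use no ergodicity, decay of correlations or smoothness.

The results have limits. They concern the slow evolution caused by the driving, and do not settle the relaxation of an undriven system. They give no rate of convergence and no uniformity in the number of particles. The initial state is held fixed while the resolution is refined. For a general Hamiltonian, I have not excluded decreases on a vanishing set of times.

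## Appendix A: Averaged Evolution of Replicas

**Proof of Lemma 1.** Limits of this type are known for elliptic diffusions with a large incompressible drift [15, 16]. We adapt the energy method to kicks, without ellipticity or compactness.

On $L^2(\Omega^n)$, let $L$ be the generator of $U(t)^{\otimes n}$. Let $K_a(s)=e^{sX_a}$ be composition with $\kappa_a(s)$ in all replicas at once. Both $L$ and $X_a$ are skew-adjoint. Put $\Delta_a=(K_a(\lambda)-1)/\lambda$. Expanding in the number of kicks shows that $T_n^\lambda$ is the contraction semigroup with generator

$$\lambda^{-2}\Big[L+\sum_a\Big(\frac{K_a(\lambda)+K_a(-\lambda)}2-1\Big)\Big]=\lambda^{-2}L-\frac12\sum_a\Delta_a^*\Delta_a .$$

This is a bounded perturbation of $\lambda^{-2}L$. Define

$$\mathcal D_n=\ker L\cap\bigcap_aD(X_a),\qquad \mathcal E_n(u,v)=\frac12\sum_a(X_au,X_av).$$

The form $\mathcal E_n$ is closed on $\mathcal D_n$. By the Riesz theorem there is a unique $u=R_n(\alpha)h\in\mathcal D_n$ with

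$$\alpha(u,v)+\mathcal E_n(u,v)=(h,v)\qquad\text{for all }v\in\mathcal D_n . \tag{A1}$$

The vector $u_\lambda=R_n^\lambda(\alpha)h$ lies in $D(L)$ and solves

$$\alpha u_\lambda-\lambda^{-2}Lu_\lambda+\frac12\sum_a\Delta_a^*\Delta_au_\lambda=h . \tag{A2}$$

Pairing with $u_\lambda$ gives

$$\alpha\|u_\lambda\|^2+\frac12\sum_a\|\Delta_au_\lambda\|^2=(h,u_\lambda). \tag{A3}$$

So $u_\lambda$ and $\Delta_au_\lambda$ are bounded. Since $\|\Delta_a\|\le2/\lambda$, Eq. (A2) gives $\|Lu_\lambda\|=O(\lambda)$.

Take any subsequence along which $u_\lambda\rightharpoonup u'$ and $\Delta_au_\lambda\rightharpoonup z_a$ weakly. Since $L$ is closed, $u'\in\ker L$. For $v\in D(X_a)$ we have $\Delta_a^*v\to-X_av$ in norm, so $(z_a,v)=-(u',X_av)$. Skew-adjointness gives $u'\in D(X_a)$ and $z_a=X_au'$.

Now pair (A2) with $v\in\mathcal D_n$. The term containing $L$ vanishes, and $\Delta_av\to X_av$ in norm. So $u'$ solves (A1), and $u'=u$.

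Finally, the right side of (A3) tends to $(h,u)=\alpha\|u\|^2+\mathcal E_n(u,u)$. Thus the vector $(\sqrt\alpha\,u_\lambda,\ \Delta_au_\lambda/\sqrt2)$ converges weakly, and its norm converges to the norm of its limit. It therefore converges strongly. ∎

**Proof of Lemma 2.** This is the classical argument of Koopman and von Neumann [17]. An invariant $F\in L^2(\Omega^2)$ is the kernel of a Hilbert–Schmidt operator that commutes with $U(t)$. The eigenspaces of $F^*F$ and $FF^*$ with nonzero eigenvalue are finite-dimensional and invariant under $U(t)$, so they lie in $\mathcal M$. The singular value expansion of $F$ then shows that $F\in\mathcal M\otimes\mathcal M$. ∎

## Appendix B: Continuity of the Entropy

We prove Lemma 3. Let $\psi(y)=-y\log y$. For $0\le y\le M$ and $b\ge0$ we have $-y\log M\le\psi(y)\le by+e^{-b}$. Taking $b=\epsilon H/2$ gives

$$|\psi(u)|\le(\epsilon H/2+\log M)\,u+e^{-\epsilon H/2}.$$

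Choose $R$ with $\log M\le\epsilon R/2$ and $\int_{H>R}e^{-\epsilon H/2}d\omega\le\epsilon/4$. Let Λ be the union of the cells of $\mathcal P_1$ that meet $\{H\le R\}$. The integral of $|\psi(u)|$ outside Λ is then at most $\epsilon\,e(u)+\epsilon/4$, and likewise for $v$.

By uniform continuity there is a constant $c'$ with

$$|\psi(y)-\psi(y')|\le \frac{\epsilon}{2|\Lambda|}+c'|y-y'|\qquad\text{on }[0,M].$$

Integrating over Λ proves the lemma with $c=c'|\Lambda|^{1/2}$. ∎

## Appendix C: Proof of Theorem 3

**1. The limit operator.** Since $\mathcal M=\mathcal H$, the invariant functions are $\mathcal H$ for one replica and, by Lemma 2, $\mathcal H\otimes\mathcal H$ for two.

For $g\in C_c^2$, the function $g(E)\circ\kappa_a(s)$ is twice continuously differentiable in $s$. For $|s|\le1$ its derivatives are bounded and supported in a fixed set $\{H\le R\}$. Hence $g(E)\in D(X_a^2)$. In particular $\mathcal D_1$ is dense in $\mathcal H$, so $\mathcal A$ is well defined and $R_1(\alpha)=(\alpha+\mathcal A)^{-1}\Pi$.

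For such $g$ we have $-\mathcal Ag=\frac12\Pi\sum_aX_a^2g$. For force kicks this gives (5), because the terms $(f_{a,i}\cdot p_i)(f_{a,j}\cdot p_j)$ with $i\ne j$ are odd in $p_i$ and are annihilated by Π.

**2. Independence of the replicas.** For a force kick, let $J$ reverse all momenta. For a gyroscopic kick, let it reverse the momenta of one of the two coupled bodies. In both cases $J$ fixes every function in $\mathcal H$, and $J\kappa_a(s)J=\kappa_a(-s)$.

For $F\in\mathcal H\otimes\mathcal H$, let $\mu_F(dy,dy')$ be its spectral measure for the two-parameter group $\kappa_a(s)\times\kappa_a(s')$. Applying $J$ to the first replica shows that $\mu_F$ is invariant under $y\mapsto-y$. Therefore

$$\int(y+y')^2d\mu_F=\int(y-y')^2d\mu_F=\int(y^2+y'^2)\,d\mu_F ,$$

whether or not these integrals are finite. With $X_a$ now denoting the one-replica generator, this says that

$$\mathcal E_2(F,F)=\frac12\sum_a\big(\|(X_a\otimes1)F\|^2+\|(1\otimes X_a)F\|^2\big),$$

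and that $F\in\mathcal D_2$ exactly when the right side is finite. Expanding either factor in an orthonormal basis of $\mathcal H$ identifies this as the form of $\mathcal A\otimes1+1\otimes\mathcal A$. So on $\mathcal H^{\otimes n}$, the operator $R_n(\alpha)$ is the Laplace transform of $(e^{-\sigma\mathcal A})^{\otimes n}$.

**3. Proof of Eq. (6).** We use the following standard fact [18]. If uniformly bounded, equicontinuous Banach-valued functions on $[0,\infty)$ have convergent Laplace transforms, then they converge uniformly on bounded intervals.

Let $F=R_n(1)h$ and $F_\lambda=R_n^\lambda(1)h$. The functions $\sigma\mapsto T_n^\lambda(\sigma)F_\lambda$ have Lipschitz constant at most $2\|h\|$. Their Laplace transforms converge to $R_n(\alpha)F$ by Lemma 1. Since $F_\lambda\to F$, and such $F$ are dense in $\mathcal H^{\otimes n}$,

$$T_n^\lambda(\sigma)F\to(e^{-\sigma\mathcal A})^{\otimes n}F\qquad\text{for all }F\in\mathcal H^{\otimes n}, \tag{C1}$$

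uniformly on bounded intervals. With $g_\sigma=e^{-\sigma\mathcal A}g$, the expectation in (6) equals

$$\big(T_2^\lambda(\sigma)(g\otimes g),\,u\otimes u\big)-2\big(T_1^\lambda(\sigma)g,u\big)(g_\sigma,u)+(g_\sigma,u)^2 .$$

By (C1) it vanishes uniformly in $u$ and $\sigma\le T$.

**4. Uniformity in time.** For $h\in\mathcal H$, put $Z=\int_0^\infty e^{-\sigma}(h,\rho^\lambda(\sigma))\,d\sigma$. By (6) and dominated convergence, $Z$ tends in mean square to the constant $z=(R_1(1)h,\rho)$. Conditioning on the kicks up to time τ gives the right-continuous martingale

$$Z_\tau=\int_0^\tau e^{-\sigma}(h,\rho^\lambda(\sigma))\,d\sigma+e^{-\tau}\big(R_1^\lambda(1)h,\,\rho^\lambda(\tau)\big).$$

By Doob's inequality, $\sup_\tau|Z_\tau-z|\to0$ in mean square. The constant $z$ is given by the same expression with $\bar\rho$ and $R_1(1)$ in place of $\rho^\lambda$ and $R_1^\lambda(1)$. The integral terms converge uniformly in τ by (6). Hence

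$$\sup_{\tau\le T}\big|\big(g,\ \rho^\lambda(\tau)-\bar\rho(\tau)\big)\big|\to0\quad\text{in probability} \tag{C2}$$

for $g=R_1(1)h$, and by density for all $g\in\mathcal H$.

**5. Convergence of the entropy.** By (C1), $\bar\rho(\tau)$ is the weak limit of $\Pi\,\mathbb E\rho^\lambda(\tau)$. These densities are bounded by $M$ and have mean energy at most $e(\rho)+w\tau$. So no mass escapes, and $\bar\rho(\tau)$ is a probability density with the same bounds.

By (2), $e(\rho^\lambda(\tau))$ is a nonnegative submartingale. Its supremum over $[0,T]$ is therefore bounded in probability, uniformly in λ. Lemma 3, together with (C2) for the finitely many cells in Λ, now gives

$$\sup_{\tau\le T}\big|S_k^\lambda(\tau)-S[\mathscr C_k\bar\rho(\tau)]\big|\to0\quad\text{in probability}.$$

The orbit $\{\bar\rho(\tau):\tau\le T\}$ is compact in $\mathcal H$, so $\mathscr C_k\bar\rho\to\bar\rho$ uniformly on it. A second use of Lemma 3 proves the first assertion of the theorem.

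**6. Strict increase.** For $b>0$ put $N_b(u)=\int(u-b)^+d\omega$. For a probability density $u\le M$, Fubini's theorem gives

$$S[u]=\int_0^M\big(1-N_b(u)\big)\frac{db}b-1-\log M,\qquad \|u\|^2=2\int_0^MN_b(u)\,db .$$

The functional $N_b$ is convex and invariant under volume-preserving maps, so $T_1^\lambda$ does not increase it. By (C1) and Fatou's lemma, $N_b(\bar\rho(\tau))$ is nonincreasing in τ.

If $\Pi\rho\notin\ker\mathcal A$, the spectral theorem shows that $\|\bar\rho(\tau)\|$ is strictly decreasing. Between any two times, $N_b$ then decreases strictly for a positive measure of $b$. Hence $S[\bar\rho]$ increases strictly.

Finally, suppose $\sum_a|f_a|>0$ almost everywhere. Any $u\in\ker\mathcal A$ is invariant under all kicks. For almost every $q$, the function $u(q,\cdot)$ is then square-integrable and invariant under translation along a line, so it vanishes. Thus $\ker\mathcal A=\{0\}$ and $\|\bar\rho(\tau)\|\to0$. Jensen's inequality gives $S[\bar\rho]\ge-\log\|\bar\rho\|^2\to\infty$. ∎

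## Appendix D: Two Counterexamples

In both examples $H=(p^2+q^2)/2$, and ρ is uniform on the disc $\{H\le1\}$.

**An exceptional protocol.** Let $f(q)=\sin q$, and use dyadic cells in energy and angle. These are resolving, and at each level they have equal areas. Put $N=\lceil\lambda^{-2}\rceil$. Apply kicks at the times $t=2\pi j$, positive for $1\le j\le N$ and negative for $N<j\le2N$.

Up to a rotation, the evolution is the shear $p\mapsto p+s\sin q$. For $\pi\le\tau\le3\pi$, the parameter $s$ is of order $1/\lambda$. Membership in a given unit energy shell confines $\sin q$ to two intervals of length $O(1/s)$. Every cell therefore has probability $O(s^{-1/2})$, and $S_k^\lambda\to\infty$ as $\lambda\to0$. After the last kick, $s=0$ and the entropy is back at its initial value. So Theorem 2 cannot hold for every protocol.

**An unresolved periodic quantity.** Let $f=1$, take typical protocols, and use energy cells. The flow is ergodic on every shell, but its phase is strictly periodic and is not resolved.

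The disc moves rigidly. In the rotating frame its center $z$ converges to a planar Brownian motion, by the martingale central limit theorem. The entropy $S_k^\lambda$ depends only on $|z|$. Uniformly in $k$, it is bounded for $|z|\le1$ and diverges as $|z|\to\infty$, since the radially averaged density is $O(1/|z|)$.

With positive probability, the Brownian motion stays far from the origin during $[1,2]$ and within distance 1 of it during $[3,4]$. So the conclusion of Theorem 2 fails for $T=4$. The resolving condition cannot be replaced by ergodicity.
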